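\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\gc}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\rev}{\mathrm{R}}
\DeclareMathOperator{\tr}{tr}

\title{Planar \#CSP Equality and Quantum Isomorphism -- A Linear-Algebraic Viewpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Young~\cite{CY}, extending a theorem of Man\v{c}inska and Roberson~\cite{MR}, proved that two conjugate closed sets of constraint functions are \emph{quantum isomorphic} exactly when no \emph{planar} \#CSP instance tells them apart. We give a short, self-contained proof. If planar instances cannot tell the sets apart, then sending the signature of each planar gadget over one set to its signature over the other is an isometry. We take the entries of these isometries as the moments of the quantum permutation matrix we seek. The moment matrix $C$ is Hermitian and satisfies $C^2=DC$ with $D\succeq0$. Hence $C^3=CDC\succeq0$, so $C\succeq0$, and the Gelfand--Naimark--Segal construction produces the quantum isomorphism. The argument uses no quantum groups, no semidefinite programming hierarchy, and no connectivity or arity reduction. It also proves Young's conjecture that planar Holant values determine a set of signatures up to a quantum orthogonal transformation.
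\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph*{Homomorphisms, \#CSP and Holant.}
An instance of the counting constraint satisfaction problem \#CSP$(\fc)$ applies functions from a set $\fc$ to tuples of variables. Its \emph{partition function} sums the product of these functions over all assignments. When $\fc$ consists of the adjacency matrix of a graph, the partition function counts homomorphisms into that graph. The Holant framework, which grew out of Valiant's holographic algorithms~\cite{Val}, views an instance as a network of tensors. A piece of such a network, called a \emph{gadget}, defines a matrix, and gluing gadgets multiplies their matrices.

\paragraph*{Isomorphism and Quantum Isomorphism.}
By a theorem of Lov\'asz~\cite{Lov}, homomorphism counts from all graphs determine a graph up to isomorphism. Quantum isomorphism~\cite{AMR,LMR} is the coarser relation obtained by letting the entries of a permutation matrix be projectors that need not commute. Man\v{c}inska and Roberson~\cite{MR} showed that this is precisely the relation detected by homomorphism counts from planar graphs. Cai and Young~\cite{CY} then treated planar \#CSP, with complex-valued, asymmetric constraint functions of any arity.

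\paragraph*{Earlier Proofs.}
The hard direction is to construct a quantum isomorphism from equal counts. In~\cite{MR,CY}, a decomposition of planar gadgets is combined with Woronowicz's Tannaka--Krein duality~\cite{Wor} to describe the intertwiners of a quantum automorphism group. The isomorphism is then extracted from the orbits and orbitals of the quantum automorphism group of a disjoint union. In~\cite{CY} this last step also requires reducing arities, adjoining domain elements to force connectivity, and removing those elements again.

Two later proofs treat graphs. Seppelt and Spitzer~\cite{SS} avoid orbits and cover all orthogonal easy quantum groups, but still rely on quantum group theory. Kar, Roberson, Seppelt and Zeman~\cite{KRSZ} avoid quantum groups altogether, and theirs is the work closest to ours. For each $k$ they introduce a class of planar graphs. Indistinguishability over that class yields an isomorphism of matrix algebras, then a completely positive map, and then, through its Choi matrix, a solution of level $k$ of the NPA hierarchy. They finish by showing that the classes exhaust the planar graphs and that the hierarchy converges.

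\paragraph*{Our Results.}
We give a direct proof of the full theorem of Cai and Young.
\begin{theorem*}[Theorem~\ref{thm:main}, informal]
Two conjugate closed sets of complex-valued constraint functions are quantum isomorphic if and only if they give every planar \#CSP instance the same value.
\end{theorem*}

Section~\ref{sec:forward} proves the forward direction. We keep the idea of the quantum holographic transformation of~\cite{CY}, but replace the gadget decomposition by slicing a drawing with vertical lines, a standard device in diagrammatic algebra~\cite{JS,Jon}.

Section~\ref{sec:backward} proves the converse. Let $T_n$ be the matrix that sends the signature of every $n$-ary planar gadget over $\fc$ to its signature over $\gc$, and is zero on the orthogonal complement of these signatures. We look for a matrix $\U$ of operators and a state $\varphi$ with
\[
\varphi(\U^{\otimes n})=T_n\qquad\text{for all }n .
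\]
Since $T_n$ commutes with gadgets, this prescription respects all the relations required of $\U$. The same fact gives the identity $C^2=DC$ for the moment matrix, and so gives positivity. Unlike~\cite{KRSZ}, we write down the moments of all degrees at once, so we need no hierarchy of graph classes, no completely positive maps and no convergence theorem. Arity and weights play no role. The only property of planar gadgets used in the converse is that they can be glued and reflected.

Several ingredients have earlier sources. Reading counts as inner products of gadgets goes back to~\cite{FLS}, and is used for indistinguishability in~\cite{GRS,KRSZ}. The formula for $\varphi$ is modeled on the Weingarten formula for the Haar state~\cite{BC}. In quantum group language, $\varphi$ is the invariant state that Bichon, De Rijdt and Vaes attach to a unitary fiber functor~\cite[Theorem 3.9]{BDV}, a construction applied to quantum isomorphism in~\cite{BCE}. The diagonal blocks of $C$ play the role of the Choi matrices of~\cite{KRSZ}, and the computation of $C^2$ is a relative of the averaging argument in Maschke's theorem. Our contribution is to define $\varphi$ directly from gadgets and to verify its properties by elementary linear algebra. None of the results just cited is used in the proof.

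In Appendix~\ref{sec:holant} we observe that the same argument proves a conjecture of Young~\cite[Conjecture 6.1]{You} on planar Holant problems.

\section{Preliminaries}
\label{sec:prelim}

Fix a domain $[q]=\{1,\ldots,q\}$. For tuples $\vx,\vy$ over $[q]$, we write $\vx\vy$ for their concatenation and $\vx^\rev$ for the reversal of $\vx$. Tuples index the rows and columns of $q^m\times q^d$ matrices, and $I_n$ is the $q^n\times q^n$ identity. The transpose, entrywise conjugate and conjugate transpose of $A$ are $A^\top$, $\overline A$ and $A^\dagger$. We put $\langle A,B\rangle=\tr(A^\dagger B)$.

\subsection{Constraint functions and \#CSP}

\begin{definition}[Constraint function, $F^{m,d}$, $f$, $E_n$]
A \emph{constraint function}, or \emph{signature}, of arity $n$ is a map $F:[q]^n\to\C$. For $m+d=n$, its \emph{flattening} is the $q^m\times q^d$ matrix
\[
(F^{m,d})_{\vx,\vy}=F(\vx\vy^\rev).
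\]
We write $f$ for the column vector $F^{n,0}$, and define $f^\rev$ by $(f^\rev)_\vx=F(\vx^\rev)$. For $n\ge1$, the \emph{equality} $E_n$ is $1$ on constant tuples and $0$ elsewhere, and $E_0$ is the scalar $q$. The flattenings of equalities are written $E^{m,d}$.
\end{definition}

\begin{definition}[Compatible, conjugate closed]
Sets $\fc=\{F_i\}_{i\in S}$ and $\gc=\{G_i\}_{i\in S}$ of constraint functions on $[q]$ are \emph{compatible} if $F_i$ and $G_i$ have a common arity $n_i\geq1$ for each $i$. They are \emph{conjugate closed} if for each $i$ there is a $j$ with $F_j=\overline{F_i}$ and $G_j=\overline{G_i}$.
\end{definition}

Real-valued sets are conjugate closed, with $j=i$. From now on $\fc$ and $\gc$ are compatible and conjugate closed. The index set $S$ may be infinite.

\begin{definition}[\#CSP instance, $Z$, $K_{\fc\to\gc}$]
A \emph{\#CSP$(\fc)$ instance} $K$ has a finite set $V$ of variables and a finite multiset of constraints $(i;v_1,\ldots,v_{n_i})$, with $i\in S$ and $v_1,\ldots,v_{n_i}\in V$. Its partition function is
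\[
Z(K)=\sum_{\sigma:V\to[q]}\ \prod_{(i;v_1,\ldots,v_{n_i})}F_i(\sigma(v_1),\ldots,\sigma(v_{n_i})).
\]
Using $G_i$ in place of $F_i$ throughout gives the instance $K_{\fc\to\gc}$.
\end{definition}

\subsection{Quantum permutation matrices}

For a $q\times q$ matrix $\U=(u_{xy})$ over a complex algebra with unit $\one$, let
\[
(\U^{\otimes n})_{\vx,\vy}=u_{x_1y_1}\cdots u_{x_ny_n},\qquad \U^{\otimes0}=\one .
\]
Scalars are identified with multiples of $\one$. Given scalar $q^m\times q^d$ matrices $A$ and $A'$, say that $\U$ \emph{carries} $A$ to $A'$ if $\U^{\otimes m}A=A'\,\U^{\otimes d}$. Because scalars commute with the entries of $\U$,
\begin{equation}
\label{eq:pad}
\U^{\otimes (r+m+t)}(I_r\otimes A\otimes I_t)-(I_r\otimes A'\otimes I_t)\,\U^{\otimes (r+d+t)}
=\U^{\otimes r}\otimes\bigl(\U^{\otimes m}A-A'\,\U^{\otimes d}\bigr)\otimes\U^{\otimes t}.
\end{equation}

\begin{definition}[Quantum permutation matrix, $\cong_{qc}$]
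A $q\times q$ matrix $\U$ over a nonzero unital $C^*$-algebra is a \emph{quantum permutation matrix} if $u_{xy}=u_{xy}^*=u_{xy}^2$ for all $x,y$, and every row and every column sums to $\one$. We call $\fc$ and $\gc$ \emph{quantum isomorphic}, written $\fc\cong_{qc}\gc$, if one quantum permutation matrix $\U$ satisfies $\U^{\otimes n_i}f_i=g_i$ for all $i\in S$.
\end{definition}

Distinct entries in a row or column of $\U$ have product $0$. Indeed, if projectors $p_j$ sum to $\one$, then $\sum_{j\ne k}(p_jp_k)^*(p_jp_k)=p_k(\one-p_k)p_k=0$, so $p_jp_k=0$ for $j\neq k$.

\subsection{Signature grids and gadgets}

\begin{definition}[Signature grid, planarity]
A \emph{signature grid} $\Omega$ is a finite multigraph, possibly with loops, with two kinds of vertices. An \emph{equality vertex} of degree $n$ holds $E_n$. A \emph{constraint vertex} has a label $i\in S$, has degree $n_i$, and holds $F_i$; its incident edge ends are ordered as the arguments of $F_i$. The \emph{Holant value} of $\Omega$ is the sum, over all maps from edges to $[q]$, of the product of the signatures at the vertices. In the grid $\Omega_{\fc\to\gc}$, each vertex labeled $i$ holds $G_i$ instead.

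The grid is \emph{planar} if it has a plane drawing in which the arguments of each constraint vertex appear in cyclic order, either clockwise or counterclockwise.
\end{definition}

An instance $K$ gives a bipartite grid $\Omega_K$ with Holant value $Z(K)$. It has an equality vertex for each variable, a constraint vertex for each constraint, and an edge for each occurrence of a variable in a constraint. Every grid whose edges all join an equality vertex to a constraint vertex arises in this way. As in~\cite{CY}, $K$ is \emph{planar} if $\Omega_K$ is.

\begin{theorem}[Cai and Young~\cite{CY}]
\label{thm:main}
Let $\fc$ and $\gc$ be compatible and conjugate closed. Then $\fc\cong_{qc}\gc$ if and only if $Z(K)=Z(K_{\fc\to\gc})$ for all planar \#CSP$(\fc)$ instances $K$.
\end{theorem}

\begin{definition}[Planar gadget, $\PP(m,d)$]
An $n$-ary \emph{planar gadget} is a planar signature grid drawn in a disc, in which $n$ \emph{dangling edges} run from vertices to the boundary. These edges are numbered counterclockwise. The gadget's \emph{signature} $H$ maps $\vx\in[q]^n$ to the Holant value with the dangling edges fixed to $\vx$. Let $H'$ be its signature after $\fc$ is replaced by $\gc$.

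For $m+d=n$, let $\PP(m,d)$ be the linear span of the pairs $(H^{m,d},(H')^{m,d})$ over all $n$-ary planar gadgets.
\end{definition}

To picture $H^{m,d}$, draw the first $m$ dangling edges to the left and the other $d$ to the right. Rows are then indexed by the values on the left and columns by the values on the right, both read from top to bottom.

\begin{lemma}
\label{lem:closure}
The spaces $\PP(m,d)$ contain the pairs $(f_i,g_i)$ and $(E^{m,d},E^{m,d})$, including $(I_1,I_1)$. Together they are closed under componentwise matrix product, Kronecker product and $\dagger$.
\end{lemma}
\begin{proof}
The listed pairs come from gadgets with one vertex. It suffices to check closure on pairs that come from gadgets. Placing two gadgets side by side and joining the facing edges multiplies their matrices. Placing one above the other gives the Kronecker product. Reflecting a gadget in a vertical line transposes its matrix, and preserves planarity because both cyclic orders are allowed. Finally, replacing each label $i$ by a label $j$ with $F_j=\overline{F_i}$ and $G_j=\overline{G_i}$ conjugates both components.
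\end{proof}

\section{The Quantum Holographic Transformation}
\label{sec:forward}

We write the Holant value as a product of simple matrices and move $\U$ through the product.

\begin{lemma}
\label{lem:slice}
The Holant values of a planar grid $\Omega$ and of $\Omega_{\fc\to\gc}$ can be written as products $M_1\cdots M_p$ and $M_1'\cdots M_p'$, where each $(M_k,M_k')$ has the form $(I_r\otimes A\otimes I_t,\ I_r\otimes A'\otimes I_t)$ and $(A,A')$ is one of the following:
\begin{enumerate}
\item $(f_i,g_i)$ or $(f_i^\rev,g_i^\rev)$;
\item $(E^{m,d},E^{m,d})$ with $m+d=2$;
\item $(E^{n,0},E^{n,0})$, where $n$ is the degree of an equality vertex of $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Draw $\Omega$ with polygonal edges. Inside a small disc around each vertex, wind the edges around the vertex, without crossings, until all of them leave it to the left. At a constraint vertex, let the first argument be the top edge if the order is counterclockwise, and the bottom edge if it is clockwise. Put a new vertex holding $E_2$ at every bend, which changes neither Holant value. Perturb the drawing slightly so that no two vertices lie on a vertical line.

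Now cut the plane into vertical strips containing one vertex each. Summing over the edge values at the cuts expresses each Holant value as a product with one matrix per strip. If $r$ edges pass above the vertex of a strip and $t$ pass below it, this matrix is $I_r\otimes A\otimes I_t$. Here $A$ is of type 1 at a constraint vertex, type 2 at a bend, and type 3 at an original equality vertex.
\end{proof}

\begin{proposition}
\label{prop:forward}
If $\fc\cong_{qc}\gc$, then $Z(K)=Z(K_{\fc\to\gc})$ for all planar instances $K$.
\end{proposition}
\begin{proof}
Let $\U$ be a quantum isomorphism. We check that it carries $A$ to $A'$ for each pair in Lemma~\ref{lem:slice}. It carries $f_i$ to $g_i$ by definition, and $\overline{f_i}$ to $\overline{g_i}$ by conjugate closure. Taking the adjoint of each entry of the latter equation gives, with $n=n_i$,
\[
\sum_{\vy}u_{x_ny_n}\cdots u_{x_1y_1}F_i(\vy)=G_i(\vx),
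\]
so $\U$ carries $f_i^\rev$ to $g_i^\rev$. The cases $E^{0,0}$ and $E^{1,1}$ are trivial. The cases $E^{n,0}$ for $n\geq1$ and $E^{0,2}$ are the identities
\[
\sum_y u_{x_1y}\cdots u_{x_ny}=E_n(\vx),\qquad \sum_x u_{xy}u_{xz}=E_2(y,z),
\]
which hold because each row and column consists of orthogonal projectors summing to $\one$.

Apply Lemma~\ref{lem:slice} to $\Omega_K$. By~\eqref{eq:pad}, $\U$ carries each $M_k$ to $M_k'$. Therefore
\[
Z(K)\one=\U^{\otimes0}M_1\cdots M_p=M_1'\cdots M_p'\,\U^{\otimes0}=Z(K_{\fc\to\gc})\one .\qedhere
\]
\end{proof}

\section{From Planar \#CSP Equivalence to Quantum Isomorphism}
\label{sec:backward}

Throughout this section, assume that $Z(K)=Z(K_{\fc\to\gc})$ for all planar instances $K$.

\subsection{Gadget Isometries}

\begin{lemma}
\label{lem:isometry}
If $(A,A'),(B,B')\in\PP(m,d)$, then $\langle A,B\rangle=\langle A',B'\rangle$.
\end{lemma}
\begin{proof}
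Flattening only rearranges entries, so we may take $d=0$. Then the two inner products form the pair $(A^\dagger B,(A')^\dagger B')$, which lies in $\PP(0,0)$ by Lemma~\ref{lem:closure}. So it suffices to show that $\Omega$ and $\Omega_{\fc\to\gc}$ have the same Holant value for every planar grid $\Omega$.

Subdivide with an $E_2$ every edge that has constraint vertices at both ends. Then, while some edge has equality vertices at both ends, delete it if it is a loop, and otherwise contract it to a single equality vertex. These steps preserve planarity and both Holant values. They end in a grid $\Omega_K$ with $K$ planar, to which the assumption applies.
\end{proof}

In particular $A=0$ forces $A'=0$, so $\langle A,B\rangle$ is an inner product on the space of pairs $\PP(m,d)$.

\begin{definition}[$V_n$, $T_n$]
Let $V_n\subseteq\C^{q^n}$ be the space of first components of pairs in $\PP(n,0)$. For an orthonormal basis $(b_k,b_k')_k$ of $\PP(n,0)$, put
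\begin{equation}
\label{eq:T}
T_n=\sum_k b_k'\,b_k^\dagger .
\end{equation}
\end{definition}

Thus $T_nh=h'$ for every $(h,h')\in\PP(n,0)$, and $T_n$ vanishes on $V_n^\perp$. These two properties determine $T_n$, so it does not depend on the basis. Note that $T_0=1$.

\begin{lemma}
\label{lem:commute}
If $(A,A')\in\PP(m,d)$, then $T_mA=A'T_d$.
\end{lemma}
\begin{proof}
If $(h,h')\in\PP(d,0)$, then $(Ah,A'h')\in\PP(m,0)$, so $T_mAh=A'h'=A'T_dh$. Hence the two sides agree on $V_d$. By Lemma~\ref{lem:closure}, $A^\dagger$ maps $V_m$ into $V_d$, so $A$ maps $V_d^\perp$ into $V_m^\perp$. Hence both sides vanish on $V_d^\perp$.
\end{proof}

\subsection{A Positive Functional}

Let $\mathcal A$ be the algebra of complex polynomials in noncommuting variables $\xi_{xy}$, for $x,y\in[q]$, and let $X=(\xi_{xy})$. The monomials of degree $n$ are the entries $\xi_{\vx,\vy}$ of $X^{\otimes n}$. Let $*$ be the conjugate-linear map on $\mathcal A$ that reverses monomials, so that $\xi_{\vx,\vy}^*=\xi_{\vx^\rev,\vy^\rev}$ and $(ab)^*=b^*a^*$.

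\begin{definition}[$\varphi$]
Define the linear functional $\varphi:\mathcal A\to\C$ by $\varphi(\xi_{\vx,\vy})=(T_n)_{\vx,\vy}$ for all $n\geq 0$ and $\vx,\vy\in[q]^n$.
\end{definition}

\begin{lemma}
\label{lem:relations}
Let $(A,A')\in\PP(m,d)$, and let $p$ be an entry of $X^{\otimes m}A-A'X^{\otimes d}$. Then $\varphi(apb)=0$ for all $a,b\in\mathcal A$.
\end{lemma}
\begin{proof}
We may assume that $a$ and $b$ are monomials, of degrees $r$ and $t$. Then $apb$ is an entry of the right side of~\eqref{eq:pad}, with $X$ in place of $\U$. Applying $\varphi$ entrywise to the left side gives
\[
T_{r+m+t}(I_r\otimes A\otimes I_t)-(I_r\otimes A'\otimes I_t)\,T_{r+d+t},
\]
which is $0$ by Lemmas~\ref{lem:closure} and~\ref{lem:commute}.
\end{proof}

The next lemma is the key step.

\begin{lemma}
\label{lem:positive}
$\varphi(aa^*)\ge0$ for all $a\in\mathcal A$.
\end{lemma}
\begin{proof}
Fix $N$, and let $C$ be the matrix with entries $\varphi(vw^*)$, where $v$ and $w$ range over the monomials of degree at most $N$. We must show that $C\succeq0$. Let $C_{m,d}$ be the block in which $v$ has degree $m$ and $w$ has degree $d$, and index the monomial $\xi_{\vx,\vy}$ by $(\vx,\vy)$.

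Take any orthonormal basis $(B_k,B_k')_k$ of $\PP(m,d)$. It is the flattening of an orthonormal basis of $\PP(m+d,0)$, so~\eqref{eq:T} gives
\[
\varphi(\xi_{\vx,\vy}\,\xi_{\vz,\vw}^*)=(T_{m+d})_{\vx\vz^\rev,\,\vy\vw^\rev}=\sum_k (B_k')_{\vx,\vz}\,\overline{(B_k)_{\vy,\vw}}.
\]
That is,
\begin{equation}
\label{eq:block}
C_{m,d}=\sum_k B_k'\otimes\overline{B_k}.
\end{equation}
The pairs $(B_k^\dagger,(B_k')^\dagger)$ form an orthonormal basis of $\PP(d,m)$. So $C_{m,d}^\dagger=C_{d,m}$, and $C$ is Hermitian.

For $\vx\in[q]^m$, $\vy\in[q]^d$ and any monomial $w$, Lemma~\ref{lem:relations} applied to $(B_k,B_k')$ gives
\[
\sum_{\vz\in[q]^d}(B_k')_{\vx,\vz}\,\varphi(\xi_{\vz,\vy}\,w^*)=\sum_{\vz\in[q]^m}\varphi(\xi_{\vx,\vz}\,w^*)\,(B_k)_{\vz,\vy}.
\]
Letting $w$ range over the monomials of degree $e$, this reads $(B_k'\otimes I_d)\,C_{d,e}=(I_m\otimes B_k^\top)\,C_{m,e}$. Multiply on the left by $I_m\otimes\overline{B_k}$ and sum over $k$. By~\eqref{eq:block},
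\[
C_{m,d}\,C_{d,e}=D_{m,d}\,C_{m,e},\qquad\text{where}\quad D_{m,d}=\sum_k I_m\otimes\overline{B_k}B_k^\top\succeq0 .
\]
Summing over $d\le N$ gives $C^2=DC$, where $D\succeq0$ is block diagonal with $m$th block $\sum_{d\leq N}D_{m,d}$. Hence
\[
C^3=CDC\succeq0 .
\]
The eigenvalues of $C$ are real and have nonnegative cubes, so $C\succeq0$.
\end{proof}

\subsection{The Quantum Permutation Matrix}

It remains to apply the Gelfand--Naimark--Segal construction to $\varphi$.

\begin{proposition}
\label{prop:gns}
There is a $q\times q$ matrix $\U$ of bounded self-adjoint operators on a nonzero Hilbert space that carries $A$ to $A'$ for all $m,d$ and all $(A,A')\in\PP(m,d)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:positive}, $\langle a,b\rangle=\varphi(a^*b)$ is a positive semidefinite sesquilinear form on $\mathcal A$. Factor out the vectors of norm zero and complete, to get a Hilbert space $\mathcal H$. It is nonzero because $\|1\|^2=T_0=1$.

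Lemma~\ref{lem:relations} for the pair $(E^{0,2},E^{0,2})$ applies to $p=1-\sum_x\xi_{xy}^2$, and gives
\[
\sum_x\|\xi_{xy}a\|^2=\|a\|^2\qquad\text{for all }a\in\mathcal A,\ y\in[q].
\]
So left multiplication by $\xi_{xy}$ induces a bounded operator $u_{xy}$ on $\mathcal H$. It is self-adjoint because $\xi_{xy}^*=\xi_{xy}$. Put $\U=(u_{xy})$. If $p$ is an entry of $X^{\otimes m}A-A'X^{\otimes d}$, then $\langle a,pb\rangle=\varphi(a^*pb)=0$ for all $a,b\in\mathcal A$. Thus $p$ acts on $\mathcal H$ as zero, which says that $\U^{\otimes m}A=A'\,\U^{\otimes d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Proposition~\ref{prop:forward}. For the other, take $\U$ from Proposition~\ref{prop:gns}. It carries each of $E^{1,0}$, $E^{0,1}$ and $E^{2,1}$ to itself, which gives, respectively,
\[
\sum_y u_{xy}=\one,\qquad \sum_x u_{xy}=\one,\qquad u_{xy}^2=u_{xy}.
\]
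So $\U$ is a quantum permutation matrix over the $C^*$-algebra of bounded operators on $\mathcal H$. It carries each $f_i$ to $g_i$, so $\fc\cong_{qc}\gc$.
\end{proof}

\appendix
\section{Appendix: The Converse of the Quantum Holant Theorem}
\label{sec:holant}

A $q\times q$ matrix $\U$ over a nonzero unital $C^*$-algebra is \emph{quantum orthogonal} if its entries are self-adjoint and $\U\U^\top=\U^\top\U=I_1$. These two equations say that $\U$ carries $E^{2,0}$ and $E^{0,2}$ to themselves. For real-valued signatures, the following theorem was conjectured by Young~\cite[Conjecture 6.1]{You}, who noted that the implication from 2 to 1 follows from the argument of~\cite{CY}. Seppelt and Spitzer~\cite{SS} proved a counterpart for graphs.

\begin{theorem}
For compatible conjugate closed $\fc$ and $\gc$, the following are equivalent.
\begin{enumerate}
\item $\Omega$ and $\Omega_{\fc\to\gc}$ have the same Holant value for every planar grid $\Omega$ without equality vertices.
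\item Some quantum orthogonal matrix $\U$ satisfies $\U^{\otimes n_i}f_i=g_i$ for all $i\in S$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume 2. For a grid without equality vertices, Lemma~\ref{lem:slice} uses only pairs of types 1 and 2. The matrix $\U$ carries $A$ to $A'$ for type 1 by the adjoint computation in Proposition~\ref{prop:forward}, and for type 2 by orthogonality. Moving $\U$ through the product as before gives 1.

Assume 1, and define $\PP(m,d)$ using only gadgets whose equality vertices all have degree 2. Lemma~\ref{lem:closure} still holds, with $E^{m,d}$ restricted to $m+d=2$. In the proof of Lemma~\ref{lem:isometry}, we now erase each $E_2$ vertex and join its two edges. A cycle consisting entirely of such vertices is instead deleted, and contributes a factor $q$ to both Holant values. What remains is a grid to which 1 applies. The rest of Section~\ref{sec:backward}, through Proposition~\ref{prop:gns}, uses no equalities other than $E^{1,1}$ and $E^{0,2}$, and so applies unchanged. The resulting $\U$ has self-adjoint entries, carries $E^{2,0}$ and $E^{0,2}$ to themselves, and carries each $f_i$ to $g_i$.
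\end{proof}

\end{document}
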